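\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\UU}{\mathrm{U}}
\newcommand{\GGL}{\mathrm{GL}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\br}{{\boldsymbol\rho}}
\newcommand{\bL}{\boldsymbol\Lambda}
\newcommand{\bT}{\boldsymbol\Theta}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tp}{\tilde p}
\newcommand{\la}{\langle}
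\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The Gan-Gross-Prasad problem and Whittaker models]{On the Gan-Gross-Prasad problem and generalized Whittaker models for finite unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the Gan-Gross-Prasad multiplicities of all irreducible representations of unitary groups over a finite field of any size and characteristic. The answer is deduced from a formula that holds for every nilpotent orbit. It expresses the character of each generalized Whittaker model, as a representation of the reductive centralizer, through generalized Kostka polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The local conjectures of W.T. Gan, B. Gross and D. Prasad \cite{GGP1} describe the Bessel and Fourier-Jacobi models of representations of classical groups. These models also make sense over a finite field $\Fq$ (see \cite{GGP2}), where the multiplicities may exceed one. For finite unitary groups, D. Liu and Z. Wang \cite{LW} computed the multiplicities when the representation of the larger group is unipotent. Wang \cite{W1} then reduced the case of arbitrary representations to the unipotent case; see also \cite{LMS} for Fourier-Jacobi models of Deligne-Lusztig characters. Both \cite{LW} and \cite{W1} assume that $q$ is odd and sufficiently large, although \cite{LW} removes the size condition in the Bessel case.

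This paper has two aims. One is to remove all hypotheses on $q$. The other is to pass from the Bessel and Fourier-Jacobi models, which belong to the nilpotent orbits of hook type, to the models attached to all nilpotent orbits.

Let $q$ be any prime power, and write $\UU_n$ for the finite group $\UU_n(\Fq)$. For $j\ge1$ put
\[
L_j=\{x\in\overline{\mathbb F}_q^\times : x^{(-q)^j}=x\},
\]
a cyclic group of order $q^j-(-1)^j$. The maximal tori of $\UU_n$ are, up to conjugacy, the groups $T_\rho=\prod_iL_{\rho_i}$ with $\rho$ a partition of $n$. We denote by $R_{T_\rho,\theta}$ the Deligne-Lusztig character \cite{DL} attached to a character $\theta$ of $T_\rho$. Let $\Phi$ be the set of orbits of $\theta\mapsto\theta^{-q}$ on $\varinjlim\widehat{L_j}$, where the limit is formed with the norm maps.

By Lusztig and Srinivasan \cite{LS} (see also \cite{TV}), the irreducible characters of $\UU_n$ are in bijection with the partition-valued functions $\bl$ on $\Phi$ such that $\sum_\varphi|\varphi|\,|\bl(\varphi)|=n$. They are given by
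\begin{equation}\label{LS}
\pi_\bl=\varepsilon_\bl\sum_{\br}\Big(\prod_{\varphi\in\Phi}z_{\br(\varphi)}^{-1}\,\chi^{\bl(\varphi)}_{\br(\varphi)}\Big)R_{T_\br,\theta_\br},\qquad \varepsilon_\bl=\pm1 .
\end{equation}
Here $\br(\varphi)$ runs over the partitions of $|\bl(\varphi)|$, while $\chi^\lambda_\rho$ and $z_\rho$ are the character values and centralizer orders of the symmetric groups. The torus is $T_\br=\prod_{\varphi,i}L_{|\varphi|\br(\varphi)_i}$, and the component of $\theta_\br$ indexed by $(\varphi,i)$ lies in $\varphi$. If $\bl$ is supported on the trivial character, with value $\lambda$, then $\pi_\bl$ is the unipotent representation $\pi_\lambda$.

For irreducible representations $\pi$ of $\UU_n$ and $\pi'$ of $\UU_m$ with $n\ge m$, the Gan-Gross-Prasad multiplicity is
\[
m(\pi,\pi')=\dim\Hom_H(\pi\otimes\bar\nu,\pi').
\]
The pair $(H,\nu)$ is the Bessel datum if $n-m$ is odd and the Fourier-Jacobi datum if $n-m$ is even. Section \ref{ssec3.2} gives a definition valid in every characteristic.

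As in \cite{AMR, LW}, two partitions $\lambda,\mu$ are {\sl close} if $|\lambda_i-\mu_i|\le1$ for all $i$. They are {\sl $2$-transverse} if in addition the numbers
\[
c_j(\lambda,\mu)=\#\{i:\lambda_i=\mu_i=j\},\qquad j\ge1,
\]
are all even. The first theorem answers the problem over every finite field.

\begin{theorem}\label{1.1}
Let $q$ be any prime power and let $n\ge m$. For all irreducible representations $\pi_\bl$ of $\UU_n$ and $\pi_\bmu$ of $\UU_m$,
\[
m(\pi_\bl,\pi_\bmu)=\prod_{\varphi\in\Phi}m_\varphi(\bl(\varphi),\bmu(\varphi)),
\]
where
\[
m_\varphi(\lambda,\mu)=
\begin{cases}
1,&\text{if $|\varphi|$ is odd and $\lambda,\mu$ are $2$-transverse},\\
\prod_{j\ge1}(1+c_j(\lambda,\mu)),&\text{if $|\varphi|$ is even and $\lambda,\mu$ are close},\\
0,&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Taking $\pi_\bl$ unipotent gives \cite[Theorems 1.1 and 1.2]{LW}. For large odd $q$ the factorization over $\Phi$ is due to Wang \cite{W1}, so the new cases of Theorem \ref{1.1} are those where $q$ is even or small. The reduction to corank one in \cite{W1} uses an auxiliary cuspidal representation whose eigenvalues avoid those of $\pi$ and $\pi'$. Over a small field there may be no such representation, and our proof does not use one.

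\begin{corollary}\label{1.2}
(i) One always has $m(\pi,\pi')\le2^{\lfloor m/2\rfloor}$. For given $n\ge m$, this bound is attained if and only if $(q+1)(q-2)\ge2\lfloor m/2\rfloor$.

(ii) One has $m(\pi_\bl,\pi')\le1$ for all $m\le n$ and all $\pi'$ if and only if $\bl$ is supported on orbits of odd size.
\end{corollary}

We now turn to an arbitrary nilpotent orbit. It corresponds to a partition $\kappa$ of $n$, and its dimension is $2d(\kappa)$, where $d(\kappa)=\sum_{i<j}{}^t\kappa_i\,{}^t\kappa_j$ and ${}^t\kappa$ is the transpose. Let $m_k$ be the number of parts of $\kappa$ equal to $k$. The orbit determines a unipotent subgroup $N_\kappa$ of $\UU_n$, the reductive centralizer $M_\kappa=\prod_k\UU_{m_k}$, and a representation $\nu_\kappa$ of $M_\kappa\ltimes N_\kappa$. The {\sl generalized Whittaker model}
\[
\Wh_\kappa(\pi)=\Hom_{N_\kappa}(\nu_\kappa,\pi)
\]
is a representation of $M_\kappa$. For $\kappa=(n-m,1^m)$ with $n-m\ge2$, decomposing it is the Gan-Gross-Prasad problem.

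For general $\kappa$, the dimension of $\Wh_\kappa(\pi)$ is known from the work of Kawanaka \cite{K}. See also \cite{AT} for general linear groups and \cite{LiW} for symplectic and orthogonal groups. Beyond hooks, the action of $M_\kappa$ seems to have been determined only in special cases. For cuspidal representations of $\GGL_n(\Fq)$, Prasad \cite{P} and Gorodetsky and Hazan \cite{GH} computed it for rectangular $\kappa$, and \cite{BKK} treats twisted Jacquet modules along maximal parabolic subgroups. Shi and Wang \cite{ShW} recently found the Shalika multiplicities of general linear and unitary groups, that is, the dimension of the $M_\kappa$-invariants for $\kappa=(2^{n/2})$.

We compute the whole character of $\Wh_\kappa(\pi)$, in terms of the generalized Kostka polynomials of \cite{SW} (see also \cite{ScW}). Let $R=((k_1^{r_1}),\ldots,(k_s^{r_s}))$ be a sequence of rectangular partitions with $k_1\ge\cdots\ge k_s\ge1$. Concatenate them to a vector $\gamma\in\mathbb Z^l$, whose indices fall into $s$ blocks. For a partition $\tau$, let $K_{\tau,R}(t)\in\mathbb Z[t]$ be the coefficient of $z^\gamma$ in
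\begin{equation}\label{kostka}
s_\tau(z_1,\ldots,z_l)\prod_{i<j}(1-z_j/z_i)\prod_{\substack{i<j\\ \text{in different blocks}}}(1-tz_j/z_i)^{-1},
\end{equation}
where $s_\tau$ is the Schur function and the last product is expanded in powers of $t$. Put
\[
Q^R_\rho(t)=\sum_\tau\chi^\tau_\rho\,K_{{}^t\tau,R}(t).
\]

Let $\fa$ run over the orbits of $x\mapsto x^{-q}$ on $\overline{\mathbb F}_q^\times$, and choose an element of each orbit. For $h=(h_k)\in M_\kappa$, let $R_h(\fa)$ be the sequence with one rectangle $(k^r)$ for each Jordan block of size $r$ of $h_k$ whose eigenvalue is the chosen element of $\fa$. The rectangles are listed by decreasing $k$, and the order among equal values of $k$ does not matter. For $x=(x_i)\in T_\rho$, let $\rho_x(\fa)$ be the partition with a part $\rho_i/|\fa|$ for each $i$ such that $x_i\in\fa$. The next theorem is the main result of the paper.

\begin{theorem}\label{1.3}
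Let $q$ be any prime power, let $\kappa$ be any partition of $n$, and let $h\in M_\kappa$. For every pair $(T_\rho,\theta)$,
\[
\Tr\big(h\mid\Wh_\kappa(R_{T_\rho,\theta})\big)=(-1)^{d(\kappa)}\sum_x\theta(x)\prod_\fa Q^{R_h(\fa)}_{\rho_x(\fa)}\big((-q)^{|\fa|}\big),
\]
where $x$ runs over the elements of $T_\rho$ that are conjugate in $\UU_n$ to the semisimple part of $h$. By \eqref{LS}, this gives the character of $\Wh_\kappa(\pi)$ for every irreducible $\pi$. In particular, if $h$ is unipotent and $R=R_h(\{1\})$, then
\[
\Tr\big(h\mid\Wh_\kappa(\pi_\lambda)\big)=(-1)^{d(\kappa)}\varepsilon_\lambda\,K_{{}^t\lambda,R}(-q).
\]
\end{theorem}

For $\kappa=(1^n)$ all the rectangles are columns, and this is the Deligne-Lusztig character formula. For $h=1$ they are rows, and one recovers the multiplicities in Kawanaka's generalized Gelfand-Graev representations. Every sequence of rectangles occurs for some $\kappa$ and $h$. The theorem determines the multiplicity of each irreducible representation of $M_\kappa$ in $\Wh_\kappa(\pi)$ as an explicit finite sum, and Corollary \ref{unip} gives a generating function in the unipotent case. Outside the hook case we do not obtain a cancellation-free rule.

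The proof has two ingredients. The first is a see-saw identity which removes the first column of $\kappa$ (Proposition \ref{seesaw}). It is the analog for finite unitary groups of a theorem of Gomez and Zhu \cite{GZ, Z} over local fields. A version for finite symplectic-orthogonal pairs appears in \cite{W2}, and see-saw induction is also the method of \cite{LW}. We prove the identity in all characteristics, with the exact action of $M_\kappa$. The second ingredient is that theta lifting becomes an injective operator on symmetric functions, and that this operator removes one column from each rectangle (Proposition \ref{theta}). The two sides of Theorem \ref{1.3} therefore satisfy the same recursion. Neither Reeder's formula nor the decomposition of the Weil representation under a dual pair is used.

Section \ref{sec2} treats symmetric functions and their relation to the characters of $\UU_n$. Section \ref{sec3} constructs the models and establishes the see-saw identity. Theorem \ref{1.3} is proved in Section \ref{sec4}, and Section \ref{sec5} derives Theorem \ref{1.1} and Corollary \ref{1.2} from it.

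\section{Symmetric functions and Deligne-Lusztig characters}\label{sec2}

Let $\Lambda$ be the ring of symmetric functions over $\mathbb C$, with the bilinear form $\la\,,\ra$ for which the Schur functions are orthonormal. We use the notation of \cite{M}. In particular $p_j$, $e_j$, $h_j$ are the power sum, elementary and complete symmetric functions, $\ell(\lambda)$ is the number of parts of $\lambda$, and $n(\lambda)=\sum_i(i-1)\lambda_i$. Put
\[
\tp_j=(-1)^{j-1}p_j,\qquad\tp_\rho=\prod_i\tp_{\rho_i},\qquad(\lambda|\mu)=\sum_{i,j}\min(\lambda_i,\mu_j).
\]
The automorphism $p_j\mapsto\tp_j$ sends $s_\tau$ to $s_{{}^t\tau}$. For integer vectors with the same sum, $\alpha\le\beta$ means that $\alpha_1+\cdots+\alpha_i\le\beta_1+\cdots+\beta_i$ for all $i$.

\subsection{Hall-Littlewood functions}
Fix an integer $t$ with $|t|>1$. In terms of the Kostka-Foulkes polynomials $K_{\tau\lambda}$, put
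\[
J_\lambda=\sum_\tau t^{n(\lambda)}K_{\tau\lambda}(t^{-1})\,s_{{}^t\tau},\qquad
a_\lambda(t)=t^{(\lambda|\lambda)}\prod_{i\ge1}\prod_{j=1}^{{}^t\lambda_i-{}^t\lambda_{i+1}}(1-t^{-j}).
\]
Define a second form by $\la p_\rho,p_{\rho'}\ra_t=\delta_{\rho\rho'}z_\rho\prod_i(t^{\rho_i}-1)$. We need three facts from \cite[III.6 and III.7]{M}.
\begin{itemize}
\item[(J1)] $J_\lambda-t^{n(\lambda)}s_{{}^t\lambda}$ is a combination of the $s_\tau$ with $\tau<{}^t\lambda$, and the coefficient of $s_{(1^{|\lambda|})}$ in $J_\lambda$ is $1$.
\item[(J2)] $\la J_\lambda,J_\mu\ra_t=\delta_{\lambda\mu}\,a_\lambda(t)$.
\item[(J3)] $\la\tp_\rho,J_\lambda\ra$ is the Green polynomial $Q^\lambda_\rho(t)$.
\end{itemize}

\subsection{Vertex operators}
For variables $z=(z_1,\ldots,z_r)$ put
\[
\Delta(z)=\prod_{i<j}(1-z_j/z_i),\qquad\Gamma(z)=\exp\Big(\sum_{j\ge1}\frac{p_j(z)\,p_j}{j}\Big)=\sum_\tau s_\tau(z)\,s_\tau .
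\]
Let $D_z$ be the substitution $p_j\mapsto p_j+(t^j-1)p_j(z^{-1})$, and let $\CT$ denote the constant term. For $r\ge1$ and $k\in\mathbb Z$, define an operator of degree $rk$ on $\Lambda$ by
\[
B_{r,k}f=\CT_z\big[(z_1\cdots z_r)^{-k}\Delta(z)\,\Gamma(z)\,D_zf\big].
\]
These are the operators of Shimozono and Zabrocki \cite{SZ}, which for $r=1$ go back to Jing \cite{J}. Since
\[
D_z\Gamma(w)=\Gamma(w)\prod_{i,j}\frac{1-w_j/z_i}{1-tw_j/z_i},
\]
comparison with \eqref{kostka} gives, for $R=((k_1^{r_1}),\ldots,(k_s^{r_s}))$,
\begin{equation}\label{HR}
H_R:=B_{r_1,k_1}\cdots B_{r_s,k_s}(1)=\sum_\tau K_{\tau,R}(t)\,s_\tau,\qquad\la\tp_\rho,H_R\ra=Q^R_\rho(t).
\end{equation}

The next proposition is a limiting case of known properties of the Macdonald operators and the Kirillov-Noumi raising operators (see \cite{KN, DK}). We give a direct proof in our normalization.

\begin{proposition}\label{raise}
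For every partition $\lambda$ and every $r\ge1$,
\[
B_{r,0}J_\lambda=t^{((r)|\lambda)}J_\lambda,\qquad B_{r,1}J_\lambda=J_{\lambda\cup(r)}.
\]
\end{proposition}

\begin{proof}
For $\la\,,\ra_t$, the adjoint of multiplication by $\Gamma(z)$ is $D_{z^{-1}}$. The substitution $z_i\mapsto z_{r+1-i}^{-1}$ fixes $\Delta(z)$. Hence the adjoint of $B_{r,k}$ is $B_{r,-k}$.

For $\alpha\in\mathbb Z^l$ let $s_\alpha=\det(h_{\alpha_i-i+j})$, which is the coefficient of $z^\alpha$ in $\Delta(z)\Gamma(z)$ for $l$ variables. Put $\delta=(l-1,\ldots,1,0)$. Then $s_\alpha$ is either $0$ or $\pm s_\tau$, where $\tau$ is a partition and $\tau+\delta$ is the decreasing rearrangement of $\alpha+\delta$. Let $f\in\Lambda$ be homogeneous, take $l\ge r+\deg f$, and write $f(x_1,\ldots,x_l)=\sum c_\alpha x^\alpha$. We claim that
\begin{equation}\label{straight}
B_{r,k}f=\sum_\alpha c_\alpha\,t^{\alpha_1+\cdots+\alpha_r}\,s_{\alpha+(k^r)}.
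\end{equation}
With $w=(w_1,\ldots,w_{l-r})$, the right side is the constant term of
\[
(z_1\cdots z_r)^{-k}f(tz^{-1},w^{-1})\,\Delta(z)\Gamma(z)\,\Delta(w)\Gamma(w)\prod_{i,j}(1-w_j/z_i).
\]
The factor $\Gamma(w)\prod(1-w_j/z_i)$ is obtained from $\Gamma(w)$ by $p_j\mapsto p_j-p_j(z^{-1})$. Also $\CT_w[g(w^{-1})\Delta(w)\Gamma(w)]=g$ for $g\in\Lambda$ of degree at most $l-r$, by orthogonality of Schur polynomials. So taking $\CT_w$ replaces $p_j(w^{-1})$ by $p_j-p_j(z^{-1})$ in $f(tz^{-1},w^{-1})$. The result is $D_zf$, which proves \eqref{straight}.

Apply this to $f=J_\lambda$ with $k\ge-1$. By (J1), the decreasing rearrangement of each exponent $\alpha$ is at most ${}^t\lambda$. As $\delta+(k^r)$ is weakly decreasing, each $s_\tau$ arising in \eqref{straight} has $\tau\le{}^t\lambda+(k^r)$. Therefore
\begin{equation}\label{triang}
B_{r,k}J_\lambda\in\operatorname{span}\{J_\mu:{}^t\mu\le{}^t\lambda+(k^r)\}\qquad(k\ge-1).
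\end{equation}
If $k\ge0$, then $\delta+(k^r)$ is strictly decreasing, so $\tau={}^t\lambda+(k^r)$ arises only from $\alpha={}^t\lambda$. Its coefficient is $t^{n(\lambda)+((r)|\lambda)}$.

Now let $k\in\{0,1\}$, and suppose that $J_\mu$ occurs in $B_{r,k}J_\lambda$. By (J2) and adjointness, $J_\lambda$ occurs in $B_{r,-k}J_\mu$. Applying \eqref{triang} twice gives ${}^t\mu={}^t\lambda+(k^r)$. Both formulas follow by comparing leading coefficients, since $n(\lambda\cup(r))=n(\lambda)+((r)|\lambda)$.
\end{proof}

Let $\widehat\Lambda$ be the completion of $\Lambda$ by degree. The operators $B_{r,k}$ act on it degree by degree. Let $D$ be the automorphism $\tp_j\mapsto\tp_j+1$ of $\Lambda$, and define
\[
\Theta:\Lambda\to\widehat\Lambda,\qquad\Theta f=\mathcal E\cdot Df,\qquad\mathcal E=\exp\Big(\sum_{j\ge1}\frac{\tp_j}{j(t^j-1)}\Big).
\]
This map is injective because $\mathcal E$ is invertible. Operators of this shape are familiar from \cite{GHT}, and part (ii) below is a form of Warnaar's $A_2$ identity \cite{War}.

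\begin{proposition}\label{theta}
(i) $\Theta B_{r,k}=B_{r,k-1}\Theta$ for all $r\ge1$ and $k\in\mathbb Z$.

(ii) $\Theta J_\lambda=\sum_\mu t^{(\lambda|\mu)}J_\mu/a_\mu(t)$, where $\mu$ runs over all partitions.
\end{proposition}

\begin{proof}
The substitutions $D$ and $D_z$ commute, and
\[
D\,\Gamma(z)=\Gamma(z)\prod_i(1+z_i),\qquad D_z\,\mathcal E=\mathcal E\prod_i(1+z_i^{-1}).
\]
The two products differ by the factor $z_1\cdots z_r$, which gives (i).

For $f\in\Lambda$, the number $\la\mathcal E,f\ra_t$ is the value of $f$ when all $\tp_j$ equal $1$. For $f=s_\tau$ this value is $1$ if $\tau$ is a column and $0$ otherwise. By (J1) and (J2), we get $\mathcal E=\sum_\mu J_\mu/a_\mu(t)$. By Proposition \ref{raise} and (i),
\[
\Theta J_\lambda=\Theta B_{\lambda_1,1}B_{\lambda_2,1}\cdots(1)=B_{\lambda_1,0}B_{\lambda_2,0}\cdots\mathcal E=\sum_\mu t^{(\lambda|\mu)}J_\mu/a_\mu(t).\qedhere
\]
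\end{proof}

The operators $B_{r,1}$ commute with one another by Proposition \ref{raise}. By (i) and induction, so do the $B_{r,k}$ for each fixed $k\ge1$. Thus $H_R$ does not depend on the order of rectangles of equal width.

\subsection{Characters of unitary groups}
For $g\in\UU_n$ let $\lambda_g(\fa)$ be the Jordan type of $g$ at any eigenvalue in $\fa$, and put $t_\fa=(-q)^{|\fa|}$. By Wall \cite{Wal} (see also \cite{TV}), the map $g\mapsto\lambda_g$ is a bijection from the conjugacy classes of $\UU_n$ to the partition-valued functions with $\sum_\fa|\fa|\,|\lambda(\fa)|=n$. Moreover
\begin{equation}\label{wall}
|C_{\UU_n}(g)|=(-1)^n\prod_\fa a_{\lambda_g(\fa)}(t_\fa).
\end{equation}

Let $\bL=\bigotimes_\fa\Lambda_\fa$, where $\Lambda_\fa$ is a copy of $\Lambda$ in which we take $t=t_\fa$. A superscript $\fa$ indicates an element of this copy, or an operator acting on it. We give $\bL$ the product of the forms $\la\,,\ra$, and we grade it by $\deg p_j^\fa=j|\fa|$. For $g\in\UU_n$ and $\theta\in\widehat{L_j}$, put
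\[
\bJ(g)=\prod_\fa J^\fa_{\lambda_g(\fa)},\qquad P_j(\theta)=\sum_{\fa\subset L_j}\ \sum_{x\in\fa}\theta(x)\,\tp^{\,\fa}_{j/|\fa|}.
\]
For $\varphi\in\Phi$ and $f\in\Lambda$, let $f[\varphi]\in\bL$ be the image of $f$ under $p_i\mapsto P_{i|\varphi|}(\theta)$, where $\theta\in\varphi$. This is independent of the choice of $\theta$. Put $S_\bl=\prod_\varphi s_{\bl(\varphi)}[\varphi]$.

The following is the known character table of $\UU_n$ in the form that we need (cf. \cite{TV}).

\begin{proposition}\label{table}
For $g\in\UU_n$ and a character $\theta=(\theta_i)$ of $T_\rho$,
\[
R_{T_\rho,\theta}(g)=\Big\la\prod_iP_{\rho_i}(\theta_i),\bJ(g)\Big\ra,\qquad\pi_\bl(g)=\varepsilon_\bl\la S_\bl,\bJ(g)\ra.
\]
\end{proposition}

\begin{proof}
The centralizer of $x\in T_\rho$ is a product indexed by the orbits $\fa$. The factor at $\fa$ is a unitary group ($|\fa|$ odd) or a general linear group ($|\fa|$ even) over $\mathbb F_{q^{|\fa|}}$, and $T_\rho$ meets it in a torus of type $\rho_x(\fa)$. The Green functions of this factor are the Green polynomials evaluated at $t_\fa$. For unitary groups this is Ennola duality, which holds for all $q$ by \cite{HS, K}. The character formula \cite[Theorem 4.2]{DL} thus reads
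\[
R_{T_\rho,\theta}(g)=\sum_x\theta(x)\prod_\fa Q^{\lambda_g(\fa)}_{\rho_x(\fa)}(t_\fa).
\]
The sum is over the $x\in T_\rho$ conjugate to the semisimple part of $g$, that is, those with $|\rho_x(\fa)|=|\lambda_g(\fa)|$ for all $\fa$. On the other hand,
\begin{equation}\label{expand}
\prod_iP_{\rho_i}(\theta_i)=\sum_{x\in T_\rho}\theta(x)\prod_\fa\tp^{\,\fa}_{\rho_x(\fa)}.
\end{equation}
The first formula now follows from (J3), and the second from \eqref{LS}.
\end{proof}

\section{Weil representations and a see-saw identity}\label{sec3}

Put $E=\mathbb F_{q^2}$, $\bar a=a^q$ and $E_0=\{a\in E:a+\bar a=0\}$. Fix a nontrivial character $\psi$ of $E_0$. In every characteristic, $a\mapsto a-\bar a$ maps $E$ onto $E_0$. Hermitian spaces are nondegenerate, their forms are linear in the first variable, and $*$ denotes the adjoint.

\subsection{Weil representations}
The Heisenberg group of a Hermitian space $Y$ is
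\[
\cH(Y)=\{(y,z)\in Y\times E:z+\bar z=\la y,y\ra\},\qquad(y,z)(y',z')=(y+y',z+z'+\la y,y'\ra).
\]
We write $\tilde y$ for any lift of $y\in Y$. The group $\cH(Y)$ has a unique irreducible representation $\varrho$ with central character $\psi$. It has dimension $q^{\dim Y}$, and its character vanishes off the center $E_0$.

The next lemma is due to G\'erardin \cite{Ger}. We include a proof, based on an expansion going back to Howe, because it covers even $q$ and its method is used again in Lemma \ref{mixed}.

\begin{lemma}\label{weil}
The representation $\varrho$ has a unique extension $\omega_Y$ to $\UU(Y)\ltimes\cH(Y)$ such that
\[
\Tr\omega_Y(g)=(-1)^{\dim Y}(-q)^{\dim\ker(g-1)}\qquad(g\in\UU(Y)).
\]
\end{lemma}

\begin{proof}
Two extensions differ by a character of $\UU(Y)$, and the prescribed trace never vanishes. This gives uniqueness.

Call a map from an $E$-vector space to $\cH(Y)$ {\sl quadratic} if it has the form $v\mapsto(l(v),b(v,v))$ with $l$ linear and $b$ sesquilinear. Products of quadratic maps are quadratic. For any quadratic map $c$,
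\begin{equation}\label{gauss}
\sum_v\Tr\varrho(c(v))\in q^{\dim Y}(-q)^{\mathbb Z}.
\end{equation}
Indeed, only $v\in\ker l$ contribute. On $\ker l$ the form $b$ is skew-Hermitian, hence diagonalizable. Finally $\sum_{a\in E}\psi(b_0a\bar a)$ is $q^2$ for $b_0=0$ and $-q$ for $0\ne b_0\in E_0$.

For $g\in\UU(Y)$, the map $c_g(y)=g(\tilde y)\tilde y^{-1}=((g-1)y,-\la(g-1)y,y\ra)$ is quadratic on $Y/\ker(g-1)$. Put
\[
A(g)=(-q)^{-\rk(g-1)}\sum_{y\in Y/\ker(g-1)}\varrho(c_g(y)).
\]
Then $A(g)$ has the prescribed trace, and $\varrho(g(a))A(g)\varrho(a)^{-1}=A(g)$ for $a\in\cH(Y)$. The $q^{2\rk(g-1)}$ summands are unitary and mutually orthogonal for the Hilbert-Schmidt product. So $A(g)$ has the same norm as the identity, and it is unitary by Schur's lemma. Hence $A(g)A(g')=\zeta A(gg')$ with $|\zeta|=1$. Taking traces and using \eqref{gauss} gives $\zeta\in(-q)^{\mathbb Z}$, so $\zeta=1$.
\end{proof}

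By uniqueness, $\omega_{Y\perp Y'}$ restricts to $\omega_Y\otimes\omega_{Y'}$. For the same reason, if $Y^-$ is $Y$ with the negated form, the pullback of $\omega_{Y^-}$ along $(y,z)\mapsto(y,-z)$ is the dual of $\omega_Y$.

\begin{lemma}\label{mixed}
Let $I\subset Y$ be totally isotropic with stabilizer $P\subset\UU(Y)$, and put $\bar Y=I^\perp/I$. Let $\omega^0$ be the subspace of $\omega_Y$ fixed by $I\times\{0\}$, and put $\omega^y=\omega_Y(\tilde y)\omega^0$.

(i) The group $P\ltimes\{(y,z):y\in I^\perp\}$ acts on $\omega^0$ through $\omega_{\bar Y}$.

(ii) One has $\omega_Y=\bigoplus_{y\in Y/I^\perp}\omega^y$, and $\gamma\in P$ maps $\omega^y$ to $\omega^{\gamma y}$.

(iii) Identify $\omega^y$ with $\omega^0$ by $\omega_Y(\tilde y)$. If $\gamma\in P$ and $\gamma y-y\in I^\perp$, then $\gamma$ acts on $\omega^y$ by
\[
\omega_{\bar Y}\big(\gamma y-y,\ \la y,y-\gamma y\ra\big)\,\omega_{\bar Y}(\gamma).
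\]
\end{lemma}

\begin{proof}
The $\omega^y$ are the eigenspaces of $I\times\{0\}$, one for each character. This gives (ii), and it shows that $\dim\omega^0=q^{\dim\bar Y}$. So $\omega^0$ is the irreducible representation of $\cH(\bar Y)$, and $\gamma\in P$ acts on it by $\zeta\,\omega_{\bar Y}(\gamma)$ with $|\zeta|=1$. The trace of $\gamma$ on $\omega^0$ is $|I|^{-1}\sum_{y\in I}\Tr\big(A(\gamma)\varrho(y,0)\big)$, which lies in $q^{\dim\bar Y}(-q)^{\mathbb Z}$ by \eqref{gauss}. Hence $\zeta=1$, proving (i). Part (iii) follows from $\tilde y^{-1}\gamma(\tilde y)=(\gamma y-y,\la y,y-\gamma y\ra)$.
\end{proof}

For Hermitian spaces $V,V'$ of dimensions $n,n'$, give $\Hom(V,V')$ the form $\la y,y'\ra=\Tr(y'^*y)$ and the action $(g,g')y=g'yg^{-1}$. Let $\omega_{V,V'}$ be the resulting Weil representation of $\UU(V)\times\UU(V')$. Counting the maps that intertwine $g$ and $g'$ gives
\begin{equation}\label{weilchar}
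\Tr\omega_{V,V'}(g,g')=(-1)^{nn'}\prod_\fa t_\fa^{(\lambda_g(\fa)|\lambda_{g'}(\fa))}.
\end{equation}

\subsection{Generalized Whittaker models}\label{ssec3.2}
Let $E^{(k)}$ be the Hermitian space with basis $v_{k,i}$, $i=k-1,k-3,\ldots,1-k$, and form $\la v_{k,i},v_{k,j}\ra=\delta_{i,-j}$. Put $v_{k,i}=0$ for other $i$. Given $\kappa$, choose Hermitian spaces $W_k$ of dimension $m_k$ and set
\[
V=\bigoplus_{k\ge1}W_k\otimes E^{(k)},\qquad V_i=\bigoplus_kW_k\otimes v_{k,i},\qquad e(w\otimes v_{k,i})=w\otimes v_{k,i-2}.
\]
Then $e^*=e$, and $e^i:V_i\to V_{-i}$ is bijective for $i\ge0$. The nonzero $E_0$-multiples of $e$ lie in the nilpotent orbit of type $\kappa$. The group $M=M_\kappa=\prod_k\UU(W_k)$ preserves the grading and commutes with $e$.

Let $N=N_\kappa$ be the group of all $u=1+u_1+u_2+\cdots\in\UU(V)$, where $u_j$ is homogeneous of degree $j$. Unitarity implies $u_1^*=-u_1$ and $u_2+u_2^*=u_1^2$. Let $N_2$ be the subgroup where $u_1=0$, and define its character
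\[
\psi_e(u)=\psi(\Tr(eu_2))=\psi\big(\Tr(e(u-1))\big).
\]
Fix $a_0\in E$ with $a_0+\bar a_0=1$. If $\xi^*=-\xi$ and all components of $\xi$ have positive degree, then
\[
C(\xi)=(1+a_0\xi)(1-\bar a_0\xi)^{-1}=1+\xi+\bar a_0\xi^2+\cdots
\]
belongs to $N$.

Let $Y_\kappa=\bigoplus_{i\text{ even}}\Hom(V_i,V_{i+1})\subset\operatorname{End}(V)$, with the $M$-invariant Hermitian form
\[
\la x,x'\ra=\Tr\big(x'^*(xe-ex)\big).
\]
This form is nondegenerate. Indeed, an element $x$ of the radical commutes with $e$. If $v\in W_k\otimes v_{k,k-1}$, then $xv\in V_k$ is killed by $e^k$, so $xv=0$. These $v$ generate $V$ under $e$, so $x=0$.

For $u\in N$ we can write $u_1=x-x^*$ with a unique $x\in Y_\kappa$. Using $(uu')_2=u_2+u_2'-xx'^*-x^*x'$, one checks that
\begin{equation}\label{toheis}
N\to\cH(Y_\kappa),\qquad u\mapsto\big(x,\ \Tr(eu_2)+\Tr(ex^*x)\big)
\end{equation}
is an $M$-equivariant homomorphism. Define $\nu_\kappa$ to be the pullback of $\omega_{Y_\kappa}$ to $M\ltimes N$. The elements $C(x-x^*)$ show that $N/N_2\cong Y_\kappa$. Hence $\nu_\kappa|_N$ is irreducible, of dimension $[N:N_2]^{1/2}$, and $N_2$ acts on it by $\psi_e$. It follows that every representation of $N$ on which $N_2$ acts by $\psi_e$ is a multiple of $\nu_\kappa$. The representation $\Ind_N^{\UU(V)}\nu_\kappa$ is the generalized Gelfand-Graev representation of \cite{K}.

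We can now specify the data $(H,\nu)$. Put $k=n-m$.
\begin{itemize}
\item If $k=0$, then $H=\UU_n=\UU(V)$ and $\nu=\omega_V$.
\item If $k=1$, then $H=\UU_m\subset\UU_n$ and $\nu$ is trivial.
\item If $k\ge2$, then $H=\UU(W_1)\ltimes N_\kappa$ and $\nu=\nu_\kappa$, where $\kappa=(k,1^m)$.
\end{itemize}
These are the Bessel and Fourier-Jacobi data of \cite{GGP1}, with the Weil representation normalized as in Lemma \ref{weil}. For odd $q$, the restriction of the symplectic Weil representation differs from this one by the quadratic character of the determinant \cite{Ger}. Using it instead would only twist $\pi'$ by that character in the Fourier-Jacobi case.

\subsection{The see-saw identity}
Let $V'$ be a Hermitian space of dimension $n'\ge n-\ell(\kappa)$. We may write
\[
V'=W_0\oplus\bigoplus_{k\ge2}W_k\otimes E^{(k-1)},\qquad m_0:=\dim W_0=n'-n+\ell(\kappa),
\]
with $W_0$ in degree $0$. This is the space of Section \ref{ssec3.2} for the partition $\kappa'$ obtained from $\kappa$ by deleting the first column and then adding $m_0$ parts equal to $1$. We denote the objects attached to it by $e'$, $N'$, $N_2'$, $M'$. There is a homomorphism
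\[
M\times\UU(W_0)\to M',\qquad(h,a)\mapsto h'a,
\]
where $h'$ acts by $h_k$ on $W_k$ for $k\ge2$ and trivially on $W_0$. Let
\[
L=\{(h,h'au'):h\in M,\ a\in\UU(W_0),\ u'\in N'\}\subset M\times\UU(V').
\]
This group acts on $\nu_{\kappa'}$ through $h'au'$, and on $\omega_{W_1,W_0}$ through $(h_1,a)$.

\begin{proposition}\label{seesaw}
Let $V'$ be any Hermitian space, of dimension $n'$. If $n'<n-\ell(\kappa)$, then $(\nu_\kappa\otimes\omega_{V,V'})^N=0$. Otherwise
\[
(\nu_\kappa\otimes\omega_{V,V'})^N\cong\Ind_L^{M\times\UU(V')}(\nu_{\kappa'}\otimes\omega_{W_1,W_0}).
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{mixed} to $Y=\Hom(V,V')$ and $I=\{y:y(V_{\ge0})=0\}$. Here $I^\perp=\{y:y(V_{\ge1})=0\}$ and $\bar Y=\Hom(V_0,V')$. Thus
\[
\omega_{V,V'}=\bigoplus_{\beta\in\Hom(V_{\ge1},V')}\omega^\beta,
\]
and $MN\times\UU(V')$ permutes the summands.

{\it Step 1: the support.} Let $\mathcal B$ be the set of injective $\beta$ such that $\la\beta v,\beta w\ra=\la ev,w\ra$ for all $v,w\in V_{\ge1}$. The form $\la ev,w\ra$ on $V_{\ge1}$ has radical $V_{\ge2}$, so $\mathcal B$ is stable under $MN\times\UU(V')$. We claim that every $N$-invariant vector is supported on $\mathcal B$.

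Suppose that such a vector has a nonzero component in $\nu_\kappa\otimes\omega^\beta$. Extend $\beta$ by zero on $V_{\le0}$. If $u\in N_2$ and $\beta u=\beta$ on $V_{\ge0}$, then by Lemma \ref{mixed} (iii) the element $u$ acts on $\nu_\kappa\otimes\omega^\beta$ by the scalar
\begin{equation}\label{scalar}
\psi\big(\Tr((u-1)(e-\beta^*\beta))\big).
\end{equation}
This scalar must be $1$. Put $\xi_{v,w}=\la\cdot,w\ra v-\la\cdot,v\ra w$.

First take $v,w\in V_{\ge1}$ and $u=1+\xi_{v,w}$. Then \eqref{scalar} is $\psi(b-\bar b)$ with $b=\la ev,w\ra-\la\beta v,\beta w\ra$. Scaling $v$ shows that $b=0$.

Next suppose that $0\ne v\in V_{\ge1}$ and $\beta v=0$. By what was just shown, $v\in V_{\ge2}$. Let $v_i\ne0$ be its lowest component, and let $w\in V_{2-i}$. Then $\beta\xi_{v,w}=0$, so $u=C(\xi_{v,w})\in N_2$ satisfies $\beta u=\beta$. Now \eqref{scalar} is $\psi(b-\bar b)$ with $b=\la ev_i,w\ra$. As $ev_i\ne0$, it differs from $1$ for some $w$. This contradiction proves the claim.

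If $\beta\in\mathcal B$, then $\beta V_1$ is nondegenerate, and $\beta V_{\ge2}$ is totally isotropic and orthogonal to it. So $n'\ge\dim V_1+2\dim V_{\ge2}=n-\ell(\kappa)$. This proves the first assertion, and from now on we assume $n'\ge n-\ell(\kappa)$.

{\it Step 2: the stabilizer.} Define $\eta:V\to V'$, of degree $-1$, by
\[
\eta(w\otimes v_{k,i})=w\otimes v_{k-1,i-1}.
\]
Then $\eta^*\eta=e$, $\eta\eta^*=e'$ and $h'a\eta=\eta h$. Moreover $\eta:V_i\to V'_{i-1}$ is bijective for $i\ge2$ and injective for $i=1$, with $V'_0=\eta V_1\perp W_0$. In particular $\beta_0=\eta|_{V_{\ge1}}$ lies in $\mathcal B$. By Witt's theorem, which holds for Hermitian spaces over $E$ in all characteristics \cite[Chapter 7]{T}, the group $\UU(V')$ is transitive on $\mathcal B$.

Let $\Sigma\subset MN\times\UU(V')$ be the stabilizer of $\beta_0$. Then $\Sigma\cap N$ is the group $N^0$ of elements of $N$ that are trivial on $V_{\ge1}$. Any automorphism $b$ of $V_{\ge1}$ extends to an isometry of $V$, acting by $1$ on $V_0$ and by $(b^*)^{-1}$ on $V_{\le-1}$. So $N$ induces on $V_{\ge1}$ exactly the automorphisms that preserve the filtration and are trivial on its graded pieces.

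Suppose that $g'\in\UU(V')$ induces such an automorphism through $\beta_0$. Then $g'$ preserves $V'_{\ge j}$ for $j\ge1$, and hence for all $j$ by taking orthogonal complements. It is trivial on the graded pieces of nonzero degree, and on the subspace $\eta V_1$ of the piece of degree $0$. Thus $g'\in\UU(W_0)N'$, and the converse is clear. Since also $(h,h')\in\Sigma$, the image of $\Sigma$ in $M\times\UU(V')$ is $L$. By Step 1,
\[
(\nu_\kappa\otimes\omega_{V,V'})^N\cong\Ind_L^{M\times\UU(V')}\mathcal A,\qquad\mathcal A=(\nu_\kappa\otimes\omega^{\beta_0})^{N^0}.
\]

{\it Step 3: the action of $\Sigma$.} Identify $\omega^{\beta_0}$ with $\omega_{\bar Y}$ by means of $\tilde\eta$. By Lemma \ref{mixed} (iii), an element $u\in N^0\cap N_2$ acts on $\nu_\kappa\otimes\omega_{\bar Y}$ by
\[
\psi_e(u)\,\omega_{\bar Y}\big(\eta(u^{-1}-1)|_{V_0},-\Tr(eu_2)\big)=\omega_{\bar Y}\big(\eta(u^{-1}-1)|_{V_0},0\big).
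\]
The first coordinate runs over the whole isotropic subspace $\Hom(V_0,V'_{\ge1})$ of $\bar Y$, as one sees from $u^{-1}=C(y-y^*)$ with $y\in\Hom(V_0,V_{\ge2})$. The orthogonal complement of this subspace is $\Hom(V_0,V'_{\ge0})$. By Lemma \ref{mixed} (i), the space of $(N^0\cap N_2)$-invariants is therefore $\nu_\kappa\otimes\omega_Z$, where $Z=\Hom(V_0,V'_0)$.

For $\gamma=(g,g')\in\Sigma$, the map $\gamma\eta-\eta$ has no component of negative degree. Let $(\gamma\eta-\eta)_{00}\in Z$ be its component from $V_0$ to $V'_0$. As $\la\eta,\eta\ra=\Tr e=0$, the element $\gamma$ acts on $\nu_\kappa\otimes\omega_Z$ by
\begin{equation}\label{action}
\nu_\kappa(g)\otimes\omega_Z\big((\gamma\eta-\eta)_{00},-\Tr(g\eta^*g'^{-1}\eta)\big)\,\omega_Z(\gamma).
\end{equation}
We evaluate this in three cases.
\begin{itemize}
\item[(a)] If $\gamma=(h,h'a)$, then $\gamma\eta=\eta$, and \eqref{action} is $\nu_\kappa(h)\otimes\omega_Z(\gamma)$.
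\item[(b)] Each $u'\in N'_2$ has a lift $\gamma=(u,u')\in\Sigma$ with $u\in N_2$, by the extension used in Step 2. Here $(\gamma\eta-\eta)_{00}=0$ and $\Tr(u\eta^*u'^{-1}\eta)=\Tr(eu_2)-\Tr(e'u'_2)$. So \eqref{action} is the scalar $\psi_{e'}(u')$.
\item[(c)] If $\gamma=(u,1)$ with $u\in N^0$, then $u_1=x-x^*$ with $x\in Y^0:=\Hom(V_0,V_1)$, and $x^*x=0$. With $z=\Tr(eu_2)$, the operator \eqref{action} is $\omega_{Y_\kappa}(x,z)\otimes\omega_Z(-\eta x,-z)$. Every $x\in Y^0$ occurs, for $u=C(x-x^*)$.
\end{itemize}

{\it Step 4: identification of $\mathcal A$.} On $Y^0$ the form of $Y_\kappa$ is $-\Tr(x'^*ex)$. Hence $x\mapsto-\eta x$ is an $M$-equivariant bijection from $Y^0$ to $Z^0=\Hom(V_0,\eta V_1)$ which negates the forms. We have orthogonal decompositions
\[
Y_\kappa=Y^0\perp Y^1,\qquad Z=Z^0\perp\Hom(V_0,W_0).
\]
For the actions (a) and (c), the representations $\omega_{Y^0}$ and $\omega_{Z^0}$ of $M\ltimes N^0$ are dual to each other, and they are irreducible under $N^0$. So the $N^0$-invariants of their tensor product form a line on which $M$ acts trivially. Thus
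\begin{equation}\label{Ares}
\mathcal A\cong\omega_{Y^1}\otimes\omega_{V_0,W_0}\qquad\text{as representations of }M\times\UU(W_0).
\end{equation}
On the other hand, (b) shows that $\mathcal A\cong\nu_{\kappa'}\otimes\mathcal A_0$ as representations of $L$, where $\mathcal A_0=\Hom_{N'}(\nu_{\kappa'},\mathcal A)$ is a representation of $M\times\UU(W_0)$.

It remains to compute the trace of $(h,a)$ on $\mathcal A_0$. For $E$-spaces $X,X'$ on which $(h,a)$ acts, put $[X,X']=(-1)^{\dim X\dim X'}(-q)^f$, where $f$ is the dimension of the space of fixed points in $\Hom(X,X')$. This number is nonzero, symmetric in $X$ and $X'$, and multiplicative in direct sums. We have equivariant isomorphisms
\[
V_{-i}\cong V_i,\qquad V_0\cong V_2\oplus W_1,\qquad V'_0\cong V_1\oplus W_0,\qquad V'_i\cong V_{i+1}\quad(i\ge1).
\]
By Lemma \ref{weil}, the trace on $\nu_\kappa$ is $\prod_{i\text{ even}}[V_i,V_{i+1}]=\prod_{i\ge0}[V_i,V_{i+1}]$. Using \eqref{Ares}, we find that the traces on $\mathcal A$ and on $\nu_{\kappa'}$ are respectively
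\[
[V_0,W_0]\prod_{i\ge1}[V_i,V_{i+1}]\qquad\text{and}\qquad[W_0,V_2]\prod_{i\ge1}[V_i,V_{i+1}].
\]
Their quotient is $[W_1,W_0]$. Hence $\mathcal A_0\cong\omega_{W_1,W_0}$.
\end{proof}

\section{Characters of generalized Whittaker models}\label{sec4}

In this section we compare Proposition \ref{seesaw} with Proposition \ref{theta}. A representation and its character are denoted by the same symbol. For $h\in M_\kappa$, define elements of $\bL$ by
\[
\bJ_\kappa(h)=\frac1{|N_\kappa|}\sum_{u\in N_\kappa}\nu_\kappa(hu)\,\bJ(hu),\qquad\bH_\kappa(h)=\prod_\fa H^\fa_{R_h(\fa)}.
\]

\begin{theorem}\label{main}
For every $\kappa$ and every $h\in M_\kappa$, one has $\bJ_\kappa(h)=(-1)^{d(\kappa)}\bH_\kappa(h)$. Consequently, if $F\in\bL$ and $\pi(g)=\la F,\bJ(g)\ra$ is a virtual character of $\UU_n$, then
\begin{equation}\label{trace}
\Tr\big(h\mid\Wh_\kappa(\pi)\big)=(-1)^{d(\kappa)}\la F,\bH_\kappa(h)\ra.
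\end{equation}
\end{theorem}

\begin{proof}
Let $\bT=\prod_\fa\mathcal E^\fa\cdot\prod_\fa D^\fa$. There are finitely many orbits $\fa$ of each size, so $\bT$ is a well-defined injective map from $\bL$ to its completion. Write $[\,\cdot\,]_{n'}$ for the component of degree $n'$. By Proposition \ref{theta} (ii), \eqref{wall} and \eqref{weilchar}, for $g\in\UU(V)$ and $\dim V'=n'$ we have
\begin{equation}\label{lift}
[\bT\bJ(g)]_{n'}=\frac{(-1)^{n'(n+1)}}{|\UU(V')|}\sum_{g'\in\UU(V')}\omega_{V,V'}(g,g')\,\bJ(g').
\end{equation}

We use induction on the largest part $\kappa_1$, for all $n$ at once. If $\kappa=(1^n)$, then $N_\kappa$ and $\nu_\kappa$ are trivial, $d(\kappa)=0$, and $\bH_\kappa(h)=\bJ(h)$ by Proposition \ref{raise}.

Let $\kappa_1\ge2$. Let $\bB$ be the product of the operators $B^\fa_{r,k}$ over all $\fa$ and all rectangles $(k^r)$ of $R_h(\fa)$ with $k\ge2$, with larger $k$ to the left. Let $\bB^-$ be the same product with each $k$ replaced by $k-1$. By Propositions \ref{raise} and \ref{theta} (i),
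\begin{equation}\label{three}
\bH_\kappa(h)=\bB\,\bJ(h_1),\qquad\bH_{\kappa'}(h'a)=\bB^-\bJ(a),\qquad\bT\bB=\bB^-\bT.
\end{equation}
It suffices to prove that $[\bT\bJ_\kappa(h)]_{n'}=(-1)^{d(\kappa)}[\bT\bH_\kappa(h)]_{n'}$ for every $n'$.

By \eqref{lift},
\[
[\bT\bJ_\kappa(h)]_{n'}=\frac{(-1)^{n'(n+1)}}{|\UU(V')|}\sum_{g'}\Tr\big((h,g')\mid(\nu_\kappa\otimes\omega_{V,V'})^N\big)\,\bJ(g').
\]
If $n'<n-\ell(\kappa)$, this vanishes by Proposition \ref{seesaw}. So does $[\bT\bH_\kappa(h)]_{n'}$, because $\bB^-$ has degree $n-\ell(\kappa)$.

Let $n'\ge n-\ell(\kappa)$. The cosets of $L$ in $M\times\UU(V')$ have representatives in $\UU(V')$, and $L\cap\UU(V')=\UU(W_0)N'$. So Proposition \ref{seesaw} and the formula for an induced character give
\[
[\bT\bJ_\kappa(h)]_{n'}=\frac{(-1)^{n'(n+1)}}{|\UU(W_0)|}\sum_{a\in\UU(W_0)}\omega_{W_1,W_0}(h_1,a)\,\bJ_{\kappa'}(h'a).
\]
The largest part of $\kappa'$ is $\kappa_1-1$, so $\bJ_{\kappa'}(h'a)=(-1)^{d(\kappa')}\bB^-\bJ(a)$ by induction. Applying \eqref{lift} to the pair $(W_1,W_0)$, and then \eqref{three}, we obtain
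\[
[\bT\bJ_\kappa(h)]_{n'}=(-1)^\epsilon\,\bB^-[\bT\bJ(h_1)]_{m_0}=(-1)^\epsilon[\bT\bH_\kappa(h)]_{n'},
\]
where $\epsilon=n'(n+1)+m_0(m_1+1)+d(\kappa')$.

To check the sign, write ${}^t\kappa=(b_1,b_2,\ldots)$. Then ${}^t\kappa'=(b_2+m_0,b_3,\ldots)$, $m_1=b_1-b_2$ and $n'=n-b_1+m_0$. Modulo $2$,
\begin{align*}
d(\kappa)-d(\kappa')&=b_1(n-b_1)-m_0(n-b_1-b_2)\\
&\equiv b_1(n+1)+m_0(n+m_1)\equiv n'(n+1)+m_0(m_1+1).
\end{align*}
So $\epsilon\equiv d(\kappa)$, and the induction is complete.

Finally, $\bH_\kappa(h)$ and all the $\bJ(g)$ have rational coefficients. The identity just proved therefore also holds with $\bar\nu_\kappa$ in place of $\nu_\kappa$. Pairing it with $F$ gives \eqref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.3}]
By Proposition \ref{table}, we may take $F=\prod_iP_{\rho_i}(\theta_i)$ in \eqref{trace}. Expand it by \eqref{expand} and use \eqref{HR}. The total size of $R_h(\fa)$ is the multiplicity of each element of $\fa$ as an eigenvalue of $h$ on $V$. So only the $x$ conjugate to the semisimple part of $h$ contribute, and we get the first formula.

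For the second, take $F=\varepsilon_\lambda S_\lambda$. Setting $p_j^\fa=0$ for all $\fa\ne\{1\}$ sends $P_j(1)$ to $\tp_j$, and hence $S_\lambda$ to $s_{{}^t\lambda}$. So $\la S_\lambda,\bH_\kappa(h)\ra=K_{{}^t\lambda,R}(-q)$ for unipotent $h$.
\end{proof}

For unipotent representations, the multiplicities have a generating function. Put
\[
\mathcal K=\sum_{\alpha^1,\ldots,\alpha^{\kappa_1}}H_{R(\alpha)}\otimes\bigotimes_{k=1}^{\kappa_1}\frac{J_{\alpha^k}}{a_{\alpha^k}(t)},
\]
where the $\alpha^k$ run over all partitions and $R(\alpha)$ has a rectangle $(k^r)$ for each part $r$ of $\alpha^k$. Let $\mathcal K_d$ be obtained from $\mathcal K$ by taking $t=(-q)^d$ and substituting $\tp_j\mapsto\tp_{dj}$ in every factor. Let $o_d$ be the number of orbits $\fa$ of size $d$, so that $\sum_{d|j}d\,o_d=q^j-(-1)^j$.

\begin{corollary}\label{unip}
Let $\lambda$ be a partition of $n$, and let $\mu^k$ be a partition of $m_k$ for each $k$. The multiplicity of $\bigotimes_k\pi_{\mu^k}$ in $\Wh_\kappa(\pi_\lambda)$ is
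\[
(-1)^{d(\kappa)+\ell(\kappa)}\varepsilon_\lambda\prod_k\varepsilon_{\mu^k}\cdot\Big\la s_{{}^t\lambda}\otimes\bigotimes_ks_{{}^t\mu^k},\ \prod_{d\ge1}\mathcal K_d^{\,o_d}\Big\ra.
\]
It is given by one polynomial in $q$ for all prime powers $q$.
\end{corollary}

\begin{proof}
The ring homomorphism $\Lambda\to\bL$ with $\tp_j\mapsto P_j(1)$ sends $s_{{}^t\lambda}$ to $S_\lambda$. Its adjoint is the ring homomorphism $\tp_j^{\,\fa}\mapsto\tp_{j|\fa|}$, as one checks on power sums. Use this to rewrite \eqref{trace} and the values $\pi_{\mu^k}(h_k)$, which are real. By \eqref{wall}, the sum over the conjugacy classes of $M_\kappa$ then becomes the stated coefficient of $\prod_\fa\mathcal K_{|\fa|}$.

The signs $\varepsilon_\lambda$ do not depend on $q$, by the hook formula for unipotent degrees. So the expression is a rational function in $\mathbb Q(q)$ without poles at $q>1$. It takes integer values at all prime powers, and is therefore a polynomial.
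\end{proof}

\section{The Gan-Gross-Prasad problem}\label{sec5}

For a hook partition, Theorem \ref{main} involves a single operator $B_{1,k}$. Its adjoint factors over $\Phi$, and this leads to a signed analog of Thoma's branching rule for general linear groups \cite{Th}. We begin with the count needed for each factor.

\begin{lemma}\label{strips}
Let $\mathcal S(\lambda,\mu)$ be the set of partitions $\tau$ such that $\lambda/\tau$ and $\mu/\tau$ are vertical strips. Then for every $\varphi\in\Phi$,
\[
\Big|\sum_{\tau\in\mathcal S(\lambda,\mu)}(-1)^{|\varphi|\,|\tau|}\Big|=m_\varphi(\lambda,\mu).
\]
\end{lemma}

\begin{proof}
The condition on $\tau$ is $\max(\lambda_i,\mu_i)-1\le\tau_i\le\min(\lambda_i,\mu_i)$ for all $i$. It cannot hold unless $\lambda$ and $\mu$ are close, so assume that they are. Then $\tau_i=\min(\lambda_i,\mu_i)$ unless $\lambda_i=\mu_i>0$.

For $j\ge1$, the rows with $\lambda_i=\mu_i=j$ form an interval of length $c_j=c_j(\lambda,\mu)$. On this interval $\tau$ equals $(j^{c_j-b},(j-1)^b)$ for some $0\le b\le c_j$. These choices can be made independently, because the row following the interval has $\min(\lambda_i,\mu_i)\le j-1$. Up to sign, the sum is therefore $\prod_j\sum_{b=0}^{c_j}(-1)^{|\varphi|b}$, which equals $m_\varphi(\lambda,\mu)$.
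\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
Put $k=n-m$ and $B=B_{1,k}^{\{1\}}$. Let $\mathcal D$ be the representation $\pi_\bl\otimes\bar\omega_V$ if $k=0$, the restriction of $\pi_\bl$ to $\UU_m$ if $k=1$, and the restriction of $\Wh_{(k,1^m)}(\pi_\bl)$ to $\UU_m$ if $k\ge2$. Then $m(\pi_\bl,\pi_\bmu)$ is the multiplicity of $\pi_\bmu$ in $\mathcal D$. In all three cases,
\begin{equation}\label{descent}
\mathcal D(g)=\pm\la S_\bl,B\bJ(g)\ra=\pm\la B^\perp S_\bl,\bJ(g)\ra\qquad(g\in\UU_m),
\end{equation}
where $B^\perp$ is the adjoint for $\la\,,\ra$ and the sign does not depend on $g$. This follows from Proposition \ref{raise} for $k\le1$ and from Theorem \ref{main} for $k\ge2$.

Take adjoints in the definition of $B$, and replace $z$ by $-z$. This gives
\[
B^\perp F=(-1)^k\CT_z\big[z^{-k}\,\Omega(z)\,D'_zF\big],\qquad\Omega(z)=\exp\Big(-\sum_{j\ge1}\frac{(-q)^j-1}{j}\,\tp_j^{\{1\}}z^{-j}\Big),
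\]
where $D'_z$ is the substitution $\tp_j^{\{1\}}\mapsto\tp_j^{\{1\}}-z^j$.

We have $D'_zP_j(\theta)=P_j(\theta)-z^j$ for every $\theta$. So $D'_z$ sends $p_i[\varphi]$ to $p_i[\varphi]-z^{i|\varphi|}$, and therefore
\[
D'_z\,s_\lambda[\varphi]=\sum_{\lambda/\tau\text{ vertical strip}}(-z^{|\varphi|})^{|\lambda/\tau|}\,s_\tau[\varphi].
\]
By orthogonality of the characters of $L_j$,
\[
(-1)^j\big((-q)^j-1\big)\,\tp_j^{\{1\}}=\sum_{\theta\in\widehat{L_j}}P_j(\theta)=\sum_{|\varphi|\text{ divides }j}|\varphi|\,p_{j/|\varphi|}[\varphi].
\]
Hence
\[
\Omega(z)=\prod_\varphi\exp\Big(-\sum_{i\ge1}\frac{p_i[\varphi]}{i}(-z)^{-i|\varphi|}\Big)=\prod_\varphi\sum_{b\ge0}(-1)^b(-z)^{-b|\varphi|}\,e_b[\varphi].
\]
Multiply out by the Pieri rule. The power of $z$ records the drop in degree, so the constant term selects the $\bmu$ that label representations of $\UU_m$. We obtain
\[
B^\perp S_\bl=(-1)^k\sum_\bmu S_\bmu\prod_\varphi\ \sum_{\tau\in\mathcal S(\bl(\varphi),\bmu(\varphi))}(-1)^{|\bl(\varphi)/\tau|+(|\varphi|+1)|\bmu(\varphi)/\tau|}.
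\]
By \eqref{descent} and Proposition \ref{table}, the coefficient of $S_\bmu$ is $\pm m(\pi_\bl,\pi_\bmu)$. The exponent in the inner sum is congruent modulo $2$ to $|\varphi|\,|\tau|$ plus a number independent of $\tau$. Taking absolute values and applying Lemma \ref{strips} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{1.2}]
(i) Put $s=\lfloor m/2\rfloor$. We have $\prod_j(1+c_j(\lambda,\mu))\le2^{|\mu|}$, and equality forces $|\mu|\le1$. The sum of $|\bmu(\varphi)|$ over the orbits of even size is at most $s$. This gives the bound. If it is attained, then $\bmu$ takes the value $(1)$ on $s$ distinct orbits of even size, and all of them have size $2$ because $m\le2s+1$. The number of orbits of size $2$ is $(q+1)(q-2)/2$.

Conversely, suppose that there are $s$ orbits of size $2$, and let $\bl$ and $\bmu$ equal $(1)$ on each of them. Choose distinct orbits $\varphi_1,\varphi_2$ of size $1$. Put $\bl(\varphi_1)=(1^{n-2s})$ and $\bmu(\varphi_2)=(1^{m-2s})$, and let all remaining values be empty. Then $m(\pi_\bl,\pi_\bmu)=2^s$.

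(ii) If $\bl$ is supported on orbits of odd size, every factor in Theorem \ref{1.1} is at most $1$. Otherwise, let $\bmu(\varphi)=\bl(\varphi)$ for $|\varphi|$ even, and obtain $\bmu(\varphi)$ by deleting the first column of $\bl(\varphi)$ for $|\varphi|$ odd. Then $m(\pi_\bl,\pi_\bmu)\ge2$.
\end{proof}

\begin{ex}
Small fields do behave differently. Suppose that $\pi_\bl$ is regular, which means that every $\bl(\varphi)$ is a column. If $1\le n\le q$, then $\bl$ is empty on one of the $q+1$ orbits of size $1$, so $m(\pi_\bl,\pi')=1$ for some character $\pi'$ of $\UU_1$. Now let $n=q+1$, and put $\bl(\varphi)=(1)$ on all orbits of size $1$. Then $\pi_\bl$ is regular, but Theorem \ref{1.1} gives $m(\pi_\bl,\pi')=0$ for every character $\pi'$ of $\UU_1$. In other words, $\Wh_{(q,1)}(\pi_\bl)=0$.
\end{ex}

\end{document}
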